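\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\expec}[1]{\mathbb E[#1]}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\noindent\ignorespaces}

\title[Short proofs for averaged symbols in homogenization]{Short proofs for the regularity of averaged symbols in homogenization}
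\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The averaged solution of an elliptic equation with stationary coefficients satisfies a convolution equation. Duerinckx, Gloria, and Lemm showed that the regularity of its symbol is equivalent to higher-order homogenization, and that the symbol is analytic at the origin for periodic coefficients. Their starting point was the theorem of Bourgain and Kim--Lemm, which provides almost $2d$ derivatives for weakly random iid coefficients on $\Z^d$. We give short proofs of these three results. In the periodic case no error estimate is needed. In the iid case one double commutator replaces the combinatorics of paths.
\end{abstract}

\maketitle

\section{Introduction}

Consider a measurable stationary random field $\Aa$ of real $d\times d$ matrices on $\R^d$ such that, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
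|\Aa(x)e|\le|e|,\qquad e\cdot\Aa(x)e\ge\lambda|e|^2,\qquad x,e\in\R^d.
\end{equation}
For deterministic $f\in\Ld^2(\R^d)^d$, let $u_f\in\dot H^1(\R^d)$ solve $-\nabla\cdot\Aa\nabla u_f=\nabla\cdot f$. By stationarity, the expectation of $u_f$ solves a convolution equation. We use this fact in the following form, proved in Appendix~\ref{app}. Neither $\Aa$ nor $B$ is required to be symmetric.

\begin{lem}\label{lem:B}
There is a function $m:\R^d\to\mathbb C$ with $\Rea m\ge\lambda$, $|m|\le\frac1\lambda$, and $m(-\xi)=\overline{m(\xi)}$, such that the map $f\mapsto-\expec{\nabla u_f}$ has Fourier symbol $m(\xi)^{-1}\frac{\xi\otimes\xi}{|\xi|^2}$. Hence $\hat B(\xi):=|\xi|^2m(\xi)$ defines the unique convolution operator $B$ such that $B\,\expec{u_f}=\nabla\cdot f$ for all $f$.
\end{lem}

We call a bounded convolution operator $B_0$ on $\Ld^2(\R^d)^d$ a \emph{coefficient for $B$} if $B=-\nabla\cdot B_0\nabla$, that is, if $\xi\cdot\hat B_0(\xi)\xi=|\xi|^2m(\xi)$. Symbols that agree almost everywhere are identified.

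Duerinckx, Gloria, and Lemm~\cite{DGL} proved that the regularity of $\hat B_0$ at the origin is equivalent to higher-order homogenization of $\expec{u_f}$, and they deduced that $\hat B_0$ is analytic there when $\Aa$ is periodic. These results are Proposition~\ref{prop:equiv} and Theorem~\ref{th:per} below. They were motivated by the following theorem, quoted as~\cite[Theorem~1.2]{DGL} for $d\ge3$. On the lattice, $\nabla$ is the forward difference gradient and $-\nabla^*\cdot$ is its adjoint.

\begin{theor}[Bourgain~\cite{B}, Kim and Lemm~\cite{KL}]\label{th:iid}
For every $d\ge1$ there is a constant $C_d$ with the following property. Let $\{\bb(x)\}_{x\in\Z^d}$ be iid real $d\times d$ matrices with $|\bb(x)|\le1$, and let $0<\delta<\frac1{C_d}$. For $f\in\ell^2(\Z^d)^d$, let $u_f^\delta\in\dot H^1(\Z^d)$ solve
\[-\nabla^*\cdot(\Id-\delta\bb)\nabla u_f^\delta=\nabla^*\cdot f.\]
Then $-\nabla^*\cdot B_0^\delta\nabla\expec{u_f^\delta}=\nabla^*\cdot f$ for all $f$, where $B_0^\delta$ is a bounded coercive convolution operator on $\ell^2(\Z^d)^d$ whose symbol belongs to $C^{2d-C_d\delta}(\mathbb T^d)$.
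\end{theor}

The purpose of this note is to give short and mutually independent proofs of these three statements. Beyond basic functional and Fourier analysis, the only input is the classical Calder\'on--Zygmund estimate for the lattice Laplacian, stated in~\eqref{eq:CZ}.

In~\cite{DGL}, the periodic theorem is obtained from two-scale error estimates at every order, which are then converted into regularity by the equivalence. We instead prescribe the averaged solution, with small Fourier support. Its full two-scale series is an exact solution, and averaging it identifies the symbol. The underlying identity is the infinite-order form of one used in~\cite{DO,DGL}. The convergence of the series for such data is known; see~\cite[Section~2.1]{DLP} and compare~\cite{KMS}. We reduce the equivalence itself to the fact that $m$ has an expansion at the origin exactly when $1/m$ has one. This sharpens the Fourier argument used in~\cite{DGL} for one implication so that it gives both.

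The known proofs of Theorem~\ref{th:iid} are considerably more involved. They start from a perturbation series due to Conlon and Naddaf~\cite{CN} and Sigal~\cite{Sigal}, and view its terms as oscillatory sums over paths. Bourgain~\cite{B} showed how to extract decay from a long jump by means of $\ell^p$ estimates, and Kim and Lemm~\cite{KL} reached the kernel decay $|x|^{-3d+C\delta}$. Both works need a disjointification lemma, based on Steinhaus systems and the Markov brothers' inequality, to handle overlapping classes of paths. Duerinckx, Lemm, and Pagano~\cite{DLP} avoided that lemma for Gaussian fields by Malliavin calculus, and pointed out that Glauber calculus does the same for iid fields. Conlon and Dabkowski~\cite{CD} use a covariance formula for a similar purpose.

The closest work is that of Bhagwati and Lemm~\cite{BL}, who obtain the sharp decay $|x|^{-3d}$ for scalar coefficients. We do not recover this stronger estimate. As they do, we center an initial and a final piece of each term and single out one site in each. They implement this with unvisited shells, repeated inclusion--exclusion, independent copies of the field, a resampling interpolation, and a case analysis on the visiting times. None of these is needed for Theorem~\ref{th:iid}. We split the singular integral rather than the set of paths, and we work in $\ell^p(\Z^d;\Ld^2(\Omega))$, where conditional expectations are contractions. The Leibniz rule for a double commutator then produces the required visits exactly, so there is no overlap to correct.

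\section{Regularity of the symbol and higher-order homogenization}\label{sec:equiv}

For a word $I=i_1\ldots i_n$ in the letters $1,\ldots,d$, possibly empty, we write $|I|=n$, $\nabla_I=\nabla_{i_1}\cdots\nabla_{i_n}$, and $z_I=z_{i_1}\cdots z_{i_n}$. A homogenized coefficient of order $n$ is a family $\bar\Aa^n=(\bar\Aa_I)_{|I|=n-1}$ of real $d\times d$ matrices. Its symmetrized symbol is
\[A_n(\xi):=\sum_{|I|=n-1}\tfrac12(\bar\Aa_I+\bar\Aa_I^T)\,(i\xi)_I.\]
Given $\bar\Aa^1,\ldots,\bar\Aa^\ell$ with $\lambda\Id\le A_1\le\frac1\lambda\Id$, the homogenized solution of order $\ell$ is $\bar u_{\e,f}^\ell:=\sum_{n=1}^\ell\e^{n-1}\tilde u^n$, where the $\tilde u^n\in\dot H^1(\R^d)$ solve
\begin{equation}\label{eq:hier}
-\nabla\cdot\bar\Aa^1\nabla\tilde u^1=\nabla\cdot f,\qquad
-\nabla\cdot\bar\Aa^1\nabla\tilde u^n=\nabla\cdot\sum_{1\le|I|<n}\bar\Aa_I\nabla\nabla_I\tilde u^{n-|I|}\quad(n\ge2).
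\end{equation}
We compare it with the solution of $-\nabla\cdot\Aa(\frac\cdot\e)\nabla u_{\e,f}=\nabla\cdot f$.

\begin{prop}[{\cite[Proposition~2.1]{DGL}}]\label{prop:equiv}
For integers $d,\ell\ge1$ and $0<\eta<1$, the following are equivalent.
\begin{enumerate}[\rm(I)]
\item There are a coefficient $B_0$ for $B$, a matrix polynomial $T$ of degree $<\ell$, and a constant $C_\ell$ such that $|\hat B_0(\xi)-T(\xi)|\le C_\ell|\xi|^{\ell-\eta}$ on $\R^d$.
\item There are $\bar\Aa^1,\ldots,\bar\Aa^\ell$ with $\lambda\Id\le A_1\le\frac1\lambda\Id$ and a constant $C'_\ell$ such that, for all $\e>0$ and $f\in H^{2\ell-1}(\R^d)^d$,
\begin{equation}\label{eq:err}
\|\nabla(\expec{u_{\e,f}}-\bar u_{\e,f}^\ell)\|_{\Ld^2(\R^d)}\le C'_\ell\,\e^{\ell-\eta}\|\langle\nabla\rangle^{2\ell-1}f\|_{\Ld^2(\R^d)},
\end{equation}
where $\langle\nabla\rangle$ has symbol $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
\end{enumerate}
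In both directions, with $B_0$ taken real and $\hat B_0$ symmetric, the correspondence is given by
\begin{equation}\label{eq:link}
T=A_1+\ldots+A_\ell.
\end{equation}
Moreover, $B$ has a coefficient whose symbol is analytic at the origin if and only if there are a sequence $(\bar\Aa^n)_{n\ge1}$ and a constant $C$ such that, for all $\ell$, we have $|\bar\Aa^\ell|\le C^\ell$ and \emph{(II)} holds with $C'_\ell=C^\ell$.
\end{prop}

\begin{rem}
Two points are implicit in~\cite{DGL}. First, $B$ determines only $\xi\cdot\hat B_0(\xi)\xi$, so the matrix identity~\eqref{eq:link} refers to matching choices in (I) and (II). Second, the proof bounds $C'_\ell$ in terms of $\lambda,\ell,C_\ell$ only. The dependence on $C_\ell$ cannot be dropped, since replacing $\Aa$ by $\Aa(\frac\cdot R)$ multiplies the best constant in~\eqref{eq:err} by $R^{\ell-\eta}$. Likewise, $C$ depends on $d,\lambda$, and the analyticity bounds for $\hat B_0$.
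\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Set $s:=\ell-\eta$ and $g:=1/m$. In the first two of the three steps, $\bar\Aa^1,\ldots,\bar\Aa^\ell$ are arbitrary with $\lambda\Id\le A_1\le\frac1\lambda\Id$.

\step1{Estimate~\eqref{eq:err} is an expansion of $g$.}
Define functions $m_n,g_n$, positively homogeneous of degree $n-1$, by
\[m_n(\xi):=\frac{\xi\cdot A_n(\xi)\xi}{|\xi|^2},\qquad m_1g_1=1,\qquad\sum_{k=1}^nm_kg_{n+1-k}=0\quad(2\le n\le\ell),\]
and let $m^{(\ell)}:=\sum_{n\le\ell}m_n$ and $g^{(\ell)}:=\sum_{n\le\ell}g_n$. By~\eqref{eq:hier}, the map $f\mapsto-\nabla\tilde u^n$ has symbol $g_n(\xi)\frac{\xi\otimes\xi}{|\xi|^2}$. By scaling and Plancherel's theorem, \eqref{eq:err} therefore means that, for each $\e>0$,
\[|(g-g^{(\ell)})(\e\xi)|\le C'_\ell\,\e^s\langle\xi\rangle^{2\ell-1}\qquad\text{for almost all $\xi$}.\]
As $s\le2\ell-1$, this follows from
\begin{equation}\label{eq:g}
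|g-g^{(\ell)}|\le C'_\ell|\xi|^s.
\end{equation}
Conversely, taking $\e\in2^\Z$ and $1\le|\xi|\le2$, it implies~\eqref{eq:g} with constant $5^\ell C'_\ell$.

\step2{Taking reciprocals.}
Choose $M\ge\frac1\lambda\ge1$ with $|m_n|\le M^n|\xi|^{n-1}$ for $n\le\ell$, and set $t:=2M^3|\xi|$. Since $|m_k/m_1|\le(t/2)^{k-1}$ for $k\ge2$, induction gives $|m_n|,|g_n|\le Mt^{n-1}$. We also have $|m|,|g|\le M$. We claim that
\begin{equation}\label{eq:recip}
|m-m^{(\ell)}|\le2\ell^2M^3\big(t^s+|g-g^{(\ell)}|\big),\qquad
|g-g^{(\ell)}|\le2\ell^2M^3\big(t^s+|m-m^{(\ell)}|\big).
\end{equation}
For $t\ge1$ this is the triangle inequality, because $s\ge\ell-1$. For $t\le1$, all terms of degree $<\ell$ cancel in $1-m^{(\ell)}g^{(\ell)}$, which is thus bounded by $\ell^2M^2t^\ell$. It remains to use the identity
\[m-m^{(\ell)}=m\,(1-m^{(\ell)}g^{(\ell)})-m\,m^{(\ell)}(g-g^{(\ell)}),\]
and the same identity with $m$ and $g$ exchanged. Consequently, up to the value of the constant, \eqref{eq:err} is equivalent to
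\begin{equation}\label{eq:m}
|m-m^{(\ell)}|\le C_\ell|\xi|^s.
\end{equation}

\step3{Conclusion.}
Assume (II) and define $T$ by~\eqref{eq:link}. Set $\hat B_0:=T+(m-m^{(\ell)})\Id$ on the unit ball and $\hat B_0:=m\Id$ outside. This is a coefficient for $B$. The bound in (I) follows from~\eqref{eq:m} on the unit ball, and from $\deg T\le s$ outside.

Assume (I). We may replace $\hat B_0(\xi)$ by its symmetric part and then average it with $\overline{\hat B_0(-\xi)}$, since $m(-\xi)=\overline{m(\xi)}$. Then $T$ has the form~\eqref{eq:link} with real matrices $\bar\Aa_I$, which we take symmetric and invariant under permutations of $I$. Contracting (I) with $\xi/|\xi|$ on both sides gives~\eqref{eq:m}. Letting $\xi\to0$, the bounds on $m$ give $\lambda\Id\le A_1\le\frac1\lambda\Id$, and (II) follows. Here $M$ can be chosen to depend only on $\lambda,\ell,C_\ell$: for $|e|=1$, the polynomial $r\mapsto m^{(\ell)}(re)$ is bounded by $C_\ell+\frac1\lambda$ on $(0,1]$.

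If the bounded symbol $\hat B_0$ is analytic at the origin, Cauchy's estimates give (I) for all $\ell$, with $C_\ell$ and $|\bar\Aa^\ell|$ growing at most exponentially. Then $M$ can be taken independent of $\ell$, and~\eqref{eq:recip} shows that $C'_\ell$ grows at most exponentially. Conversely, exponential bounds on $C'_\ell$ and $|\bar\Aa^\ell|$ give~\eqref{eq:m} with an exponential constant. Hence $m=\sum_nm_n$ on a small ball. We take $\hat B_0:=\sum_nA_n$ on that ball and $\hat B_0:=m\Id$ outside.
\end{proof}

\section{Periodic setting}

Let $\Aa$ satisfy~\eqref{eq:ell} and be periodic with cell $Q=[-\frac12,\frac12)^d$. The ensemble consists of the translates $\Aa(\cdot+z)$, with $z$ uniformly distributed in $Q$.

We use the standard correctors~\cite{BLP}, normalized as in~\cite{DGL}. Start from $\varphi_\varnothing=1$ and $\sigma_\varnothing=0$. For a word $I$ and a letter $j$, the function $\varphi_{Ij}$ and the skew-symmetric matrix field $\sigma_{Ij}$ are periodic with mean zero. They are defined together with $\bar\Aa_I$ by
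\begin{equation}\label{eq:cell}
\begin{aligned}
-\nabla\cdot\Aa\nabla\varphi_{Ij}&=\nabla\cdot\big((\Aa\varphi_I-\sigma_I)e_j\big),\\
\bar\Aa_Ie_j&=\textstyle\int_Q\Aa(\nabla\varphi_{Ij}+\varphi_Ie_j),\\
q_{Ij}&=\Aa(\nabla\varphi_{Ij}+\varphi_Ie_j)-\sigma_Ie_j-\bar\Aa_Ie_j,\\
-\triangle\sigma_{Ij}&=\nabla\times q_{Ij}.
\end{aligned}
\end{equation}
The conventions are $(\nabla\times q)_{kl}=\nabla_kq_l-\nabla_lq_k$ and $(\nabla\cdot\sigma)_k=\sum_l\nabla_l\sigma_{kl}$. Since $q_{Ij}$ is divergence-free and has mean zero, the periodic field $\nabla\cdot\sigma_{Ij}-q_{Ij}$ is harmonic with mean zero. Thus $\nabla\cdot\sigma_{Ij}=q_{Ij}$.

\begin{theor}[{\cite[Theorem~3.1]{DGL}}]\label{th:per}
Let $A_n$ be the symmetrized symbols of the coefficients in~\eqref{eq:cell}. There is $\rho>0$, depending only on $d,\lambda$, such that $\sum_{n\ge1}A_n$ converges uniformly on the complex ball of radius $\rho$, and $B$ has a coefficient with
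\[\hat B_0(\xi)=\sum_{n\ge1}A_n(\xi),\qquad|\xi|<\rho.\]
In particular, $\hat B_0$ is analytic near the origin and~\eqref{eq:link} holds at every order.
\end{theor}

\begin{proof}
By the energy and Poincar\'e inequalities, \eqref{eq:cell} defines a bounded linear map $(\varphi_I,\sigma_I)\mapsto(\varphi_{Ij},\sigma_{Ij},\bar\Aa_Ie_j)$ from $\Ld^2(Q)$ to $H^1(Q)\times\R^d$, which does not depend on $I$. Hence, for some $C=C(d,\lambda)$,
\[\|(\varphi_I,\sigma_I)\|_{H^1(Q)}+|\bar\Aa_I|\le C^{|I|+1}.\]
There are $d^n$ words of length $n$, so the choice $\rho:=\frac1{2dC}$ gives the stated convergence.

Let $\hat w$ be the indicator function of $\{|\xi|<\rho\}$, and set
\[U:=\sum_I\varphi_I(\cdot+z)\nabla_Iw,\qquad\Sigma:=\sum_I\sigma_I(\cdot+z)\nabla_Iw,\qquad f:=-\sum_I\bar\Aa_I\nabla\nabla_Iw.\]
We have $\|\nabla_Iw\|_{H^1}\le\rho^{|I|}\|w\|_{H^1}$. Moreover, for periodic $\psi$, the norm of $\psi(x+z)h(x)$ in $\Ld^2(\R^d\times Q)$ equals $\|\psi\|_{\Ld^2(Q)}\|h\|_{\Ld^2(\R^d)}$. The first two series therefore converge absolutely in $\Ld^2(Q;H^1(\R^d))$, and the third in $\Ld^2(\R^d)$. Omitting the shift $z$, the product rule gives
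\[\nabla U=\sum_{I,j}(\nabla\varphi_{Ij}+\varphi_Ie_j)\nabla_{Ij}w,\qquad\nabla\cdot\Sigma=\sum_{I,j}(q_{Ij}+\sigma_Ie_j)\nabla_{Ij}w.\]
By the definition of $q_{Ij}$, this yields
\[\Aa\nabla U+f=\nabla\cdot\Sigma.\]
The right-hand side is divergence-free because $\Sigma$ is skew-symmetric, so $U=u_f$. All $\varphi_I$ with $I\ne\varnothing$ have mean zero, so $\expec{u_f}=w$. Therefore $Bw=\nabla\cdot f$, which reads $\hat B(\xi)=\sum_n\xi\cdot A_n(\xi)\xi$ for $|\xi|<\rho$. It remains to set $\hat B_0:=\sum_nA_n$ on this ball and $\hat B_0:=m\Id$ outside.
\end{proof}

\section{Random setting}

This section contains the proof of Theorem~\ref{th:iid}. Constants $C\ge1$ depend only on $d$. We realize $\bb$ on its canonical product space $\Omega$, and write $P$ for the expectation and $P^\perp:=\Id-P$. Let
\[X^s:=\ell^s(\Z^d;\Ld^2(\Omega)^d),\qquad\langle G,F\rangle:=\sum_x\expec{G(x)\cdot F(x)},\]
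with norms $\|\cdot\|_s$. The operator $P^\perp$ and multiplication by $\bb$ are contractions on every $X^s$.

Let $K$ be the orthogonal projection of $\ell^2(\Z^d)^d$ onto the closure of the gradients. Its symbol is $\kappa\otimes\bar\kappa/|\kappa|^2$ with $\kappa_j=e^{i\xi_j}-1$, and satisfies $|\partial^\alpha\hat K(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ on $[-\pi,\pi]^d$. Thus $K$ is a Calder\'on--Zygmund operator:
\begin{equation}\label{eq:CZ}
|K(x)|\le C(1+|x|)^{-d},\qquad\|K\|_{X^s\to X^s}\le C\max\{s,\tfrac s{s-1}\}\quad(1<s<\infty).
\end{equation}
For deterministic functions these bounds are classical; see~\cite{Stein}, and~\cite[Section~2]{KL} for the lattice. They pass to $X^s$ by the Marcinkiewicz--Zygmund theorem~\cite[Theorem~5.5.1]{Grafakos}: a bounded operator on scalar $\ell^s$ extends to Hilbert-valued functions with the same norm.

\subsection{Reduction to a kernel estimate}
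By stationarity,
\[\Gamma_n:=P\bb\,(KP^\perp\bb)^n\]
acts on deterministic fields as a convolution operator, with norm at most $1$ on $\ell^2(\Z^d)^d$. The theorem follows from the next estimate on its kernel.

\begin{prop}\label{prop:kernel}
There is $C_0=C_0(d)\ge1$ such that, for all $n\ge1$, $4\le p<\infty$, and $y\in\Z^d\setminus\{0\}$,
\[|\Gamma_n(y)|\le(C_0p)^n\,|y|^{-3d+8d/p}.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:iid}]
Take $C_d:=17dC_0$. The field $H:=\nabla u_f^\delta\in X^2$ satisfies $KH=H$ and $K(H-\delta\bb H+f)=0$. Applying $P^\perp$ gives $H=PH+\delta KP^\perp\bb H$, hence $H=\sum_{n\ge0}(\delta KP^\perp\bb)^nPH$. Applying $P$ then gives
\[K(B_0^\delta PH+f)=0,\qquad B_0^\delta:=\Id-\sum_{n\ge0}\delta^{n+1}\Gamma_n.\]
This is the averaged equation, and $B_0^\delta$ is coercive since $\delta<\frac12$.

The kernel of $\Gamma_0$ is supported at the origin. Proposition~\ref{prop:kernel} with $p=(2C_0\delta)^{-1}\ge4$ thus yields
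\[|B_0^\delta(y)|\le\delta\,|y|^{-3d+16dC_0\delta},\qquad y\ne0.\]
For $s=2d-C_d\delta$ we obtain $\sum_y(1+|y|)^s|B_0^\delta(y)|<\infty$. The Fourier series of $\hat B_0^\delta$ therefore converges absolutely in $C^s(\mathbb T^d)$.
\end{proof}

\subsection{Proof of the kernel estimate}
Let $p'=\frac p{p-1}$. The argument alternates two bounds. A long jump maps $X^{p'}$ to $X^p$ and gains almost $|y|^{-d}$. A visit to a prescribed site maps $X^p$ back to $X^{p'}$ at bounded cost. Independence will force three long jumps separated by two such visits.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Set $r:=\frac{|y|}{4n}$, $D:=\{x\in\Z^d:|x|\le nr\}$, and $D':=y+D$. The sets $D$ and $D'$ are at distance at least $2nr$. We proceed in four steps.

\step1{Jumps and visits.}
Fix an even smooth function $\chi:\R^d\to[0,1]$, supported in the unit ball and equal to $1$ on $\{|x|\le\frac12\}$. Split $K=S+L$, where $S$ has kernel $\chi(x/r)K(x)$. Both $S$ and $L$ are symmetric for $\langle\cdot,\cdot\rangle$, and $S$ has range at most $r$.

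By Fourier inversion of $\chi$, the operator $S$ is an integral of the conjugates $e^{i\zeta\cdot x/r}Ke^{-i\zeta\cdot x/r}$ against a fixed integrable function of $\zeta$. Hence $S$ and $L$ inherit the operator bound in~\eqref{eq:CZ}, uniformly in $r$. The kernel of $L$ vanishes for $|x|\le r/2$, so its norm is at most $Cr^{-d}$ in $\ell^\infty$ and $Cr^{-d/2}$ in $\ell^2$. By interpolation it is at most $C\gamma$ in $\ell^{p/2}$, where
\[\gamma:=r^{-d+2d/p}.\]
With Young's inequality we conclude that, for $\Lambda:=Cp$,
\begin{equation}\label{eq:jump}
\|S\|_{X^s\to X^s},\ \|L\|_{X^s\to X^s}\le\Lambda\quad(s=p,p'),\qquad\|L\|_{X^{p'}\to X^p}\le\Lambda\gamma.
\end{equation}

Next, let $P_u$ denote integration over the single variable $\bb(u)$. The $P_u$ are commuting orthogonal projections of $\Ld^2(\Omega)$. Each $P_u$ commutes with $S$, $L$, $P^\perp$, and with multiplication by $\bb(x)$ for $x\ne u$. Set
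\[V:=P^\perp\bb,\qquad V_u:=[P_u,V]=P_uV-VP_u.\]
For any field $\Phi$, the field $V_u\Phi$ is supported at $u$, where it equals $P^\perp[P_u,\bb(u)]\Phi(u)$. Therefore
\begin{equation}\label{eq:visit}
\|V_u\Phi\|_{p'}\le2\|\Phi(u)\|_{\Ld^2(\Omega)}\le2\|\Phi\|_p,\qquad[P_v,V_u]=0\quad(v\ne u).
\end{equation}

\step2{The first and last long jumps.}
Fix unit vectors $e,e'\in\R^d$, let $\one_x$ be the indicator function of $\{x\}$, and set $\tilde V:=P^\perp\bb^T$. Expanding each factor $K$, we write $e'\cdot\Gamma_n(y)e$ as the sum of the $2^n$ terms
\[J=\big\langle\tilde V\one_ye',\,K_nV\cdots K_1V\one_0e\big\rangle,\qquad K_1,\ldots,K_n\in\{S,L\}.\]
If no factor equals $L$, then $J=0$ because $nr<|y|$. Otherwise, let $i$ and $j$ be the smallest and largest indices $k$ with $K_k=L$, and set
\[F:=V(SV)^{i-1}\one_0e,\qquad G:=\tilde V(S\tilde V)^{n-j}\one_ye'.\]
Both fields are centered, that is, $PF=PG=0$. Since $S$ has range at most $r$, the field $F$ depends only on $\bb|_D$, and $G$ only on $\bb|_{D'}$.

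For centered fields $\Phi,\Psi$ we have $\langle\Psi,SV\Phi\rangle=\langle\tilde VS\Psi,\Phi\rangle$. We use this to move the factors with index $>j$ to the left. If $i=j$, we find $J=\langle G,LF\rangle$, which vanishes by independence. We may thus assume $i<j$, and then
\begin{equation}\label{eq:J}
J=\langle LG,WLF\rangle,\qquad W:=VK_{j-1}V\cdots K_{i+1}V,
\end{equation}
with $W=V$ if $j=i+1$.

\step3{Martingale decomposition of $F$ and $G$.}
Order $D$ in any way, and for $u\in D$ set
\[F_u:=\Big(\prod_{x\in D,\,x<u}P_x\Big)(\Id-P_u)F.\]
The sum telescopes to $\sum_{u\in D}F_u=F-PF=F$. Decompose $G=\sum_{v\in D'}G_v$ in the same way. For $u\in D$ and $v\in D'$ we have
\begin{equation}\label{eq:proj}
P_uF_u=0,\qquad P_vF_u=F_u,\qquad P_vG_v=0,\qquad P_uG_v=G_v.
\end{equation}
Since $\one_0e$ is deterministic, the Leibniz rule for commutators gives
\[(P_u-\Id)F=\sum_{k=0}^{i-1}(VS)^{i-1-k}\,V_u\Phi_k,\qquad\Phi_k:=(SV)^k\one_0e.\]
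By~\eqref{eq:jump} and~\eqref{eq:visit}, it follows that $\|F_u\|_{p'}\le2\sum_k\Lambda^{i-1-k}\|\Phi_k(u)\|_{\Ld^2(\Omega)}$. We sum over $u\in D$, using H\"older's inequality and $\|\Phi_k\|_{p'}\le\Lambda^k$. The same argument applies to $G$ with $\bb^T$ in place of $\bb$, and we obtain
\begin{equation}\label{eq:ends}
\sum_{u\in D}\|F_u\|_{p'}\le2n\Lambda^{i-1}|D|^{1/p},\qquad\sum_{v\in D'}\|G_v\|_{p'}\le2n\Lambda^{n-j}|D|^{1/p}.
\end{equation}

\step4{The third long jump.}
Fix $u\in D$ and $v\in D'$, and consider the double commutator
\[W_{uv}:=[P_v,[P_u,W]]=P_vP_uW-P_vWP_u-P_uWP_v+WP_uP_v.\]
By~\eqref{eq:proj}, only the third term survives between $LG_v$ and $LF_u$, so that
\begin{equation}\label{eq:comm}
\langle LG_v,WLF_u\rangle=-\langle LG_v,W_{uv}LF_u\rangle.
\end{equation}
By the Leibniz rule and $[P_v,V_u]=0$, the operator $W_{uv}$ is a sum of at most $n^2$ terms, each obtained from $W$ by replacing one factor $V$ by $V_u$ and another by $V_v$. Up to exchanging $u$ and $v$, such a term reads $W_3V_vW_2V_uW_1$. Since $|u-v|>nr$, it vanishes unless $W_2$ contains a factor $L$. In that case we use the last bound in~\eqref{eq:jump} for one such factor, and estimate the term along
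\[X^p\xrightarrow{\ W_1\ }X^p\xrightarrow{\ V_u\ }X^{p'}\xrightarrow{\ W_2\ }X^p\xrightarrow{\ V_v\ }X^{p'}\xrightarrow{\ W_3\ }X^{p'}.\]
This gives $\|W_{uv}\|_{X^p\to X^{p'}}\le4n^2\Lambda^{j-i-1}\gamma$. Each of the two outer factors $L$ in~\eqref{eq:comm} contributes a further $\Lambda\gamma$, so
\[|\langle LG_v,WLF_u\rangle|\le4n^2\Lambda^{j-i+1}\gamma^3\,\|F_u\|_{p'}\|G_v\|_{p'}.\]
Summing over $u,v$ and using~\eqref{eq:J} and~\eqref{eq:ends}, we arrive at
\[|J|\le16n^4\Lambda^n\gamma^3|D|^{2/p}.\]
Finally, $\gamma\le(4n)^d|y|^{-d+2d/p}$ and $|D|\le(2|y|)^d$. Adding the $2^n$ terms and absorbing the powers of $n$ into $C_0^n$ proves the proposition.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:B}}\label{app}

We adapt the argument of~\cite[Appendix~A]{DGL}. The map $f\mapsto-\expec{\nabla u_f}$ is bounded on $\Ld^2(\R^d)^d$ and commutes with translations, so it is a Fourier multiplier. Its range consists of gradients and its kernel contains the divergence-free fields. Its symbol is therefore $g(\xi)\frac{\xi\otimes\xi}{|\xi|^2}$ for a bounded scalar function $g$. As the map is real, $g(-\xi)=\overline{g(\xi)}$.

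Let $f$ be a complex gradient field. Then $-f$ is the orthogonal projection of $\Aa\nabla u_f$ onto gradients, so $\|f\|_{\Ld^2}\le\|\nabla u_f\|_{\Ld^2}$. With the unitary Fourier transform, the energy identity and Jensen's inequality give
\[\int\Rea g\,|\hat f|^2\ge\lambda\,\mathbb E\big[\|\nabla u_f\|_{\Ld^2}^2\big]\ge\lambda\max\Big\{\int|\hat f|^2,\int|g|^2|\hat f|^2\Big\}.\]
Since $|\hat f|$ is arbitrary, $\Rea g\ge\lambda\max\{1,|g|^2\}$ almost everywhere. The function $m:=1/g$ has the stated properties.\qed

\end{document}
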